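\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\VDF}{\mathrm{VDF}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Definable separation in enrichments of NIP theories}
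\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if two sets definable in an arbitrary enrichment $\tT$ of an NIP theory $T$ are separated by an externally definable set of $T$, then they are separated by one which is also definable in $\tT$. It follows that invariant types descend from $\tT$ to $T$ if and only if definable $\phi$-types do, if and only if $\tT$ defines no new externally definable set. The same criterion governs Keisler measures. This replaces a sufficient condition of Rideau and Simon by a characterisation. For o-minimal $T$, the criterion is definable completeness.
\end{abstract}

\maketitle

Consider an NIP theory $T$ in a language $\LL$, a complete enrichment $\tT$ in a language $\tL$, and a small model $M$ of $\tT$. A global $\LL$-type may be invariant, or definable, over $M$ in the sense of $\tL$ without being so in the sense of $\LL$. Rideau and Simon \cite{RS} proved that this does not happen if $\tT$ has a model whose reduct to $\LL$ is uniformly stably embedded in all its elementary extensions. Their hypothesis is not necessary. For real closed fields, naming one infinitesimal element is enough to destroy it. The closest later work we know of is \cite{Che}, which compares generically stable measures in $T$ and in a Shelah expansion. Our aim is to determine exactly which enrichments have the descent property.

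There is one evident obstruction: $\tT$ may define a set, such as an irrational cut, which is externally definable in $T$ but not definable in $T$. We show that there is no other. For definable $\phi$-types this is only a rephrasing. An invariant type or a definable measure, however, does not come with an $\tL$-definable externally definable set. It only yields pairs of $\tL$-definable sets that some externally definable set separates, and the argument of \cite{RS} has to control all such pairs.

The first section closes this gap. Our main result, Theorem~\ref{thm:sep}, says that \emph{whenever two $\tL$-definable sets are separated by an externally definable set of $T$, the separating set can be chosen to be $\tL$-definable as well}. No assumption is made on $\tT$. The proof relies on Shelah's theorem on externally definable sets \cite{She} and on the compressible types of Bays, Kaplan and Simon \cite{BKS}.

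In the second section we deduce that descent for definable $\phi$-types, for invariant types, for definable measures and for invariant measures are all equivalent to the absence of the obstruction above (Theorem~\ref{thm:descent}). In the third section we show that, when $T$ is o-minimal, these properties hold exactly when $\tT$ is definably complete, and we treat measures in valued differential fields. We end with an example showing that the extra hypothesis used in \cite{RS} for invariance over an arbitrary set cannot be removed, even if that set is algebraically closed.

\subsection*{Notation}

Throughout, $\tT$ is a complete $\tL$-theory, possibly with more sorts than $\LL$, whose reduct $T$ to $\LL$ is NIP. We let $\fU$ be a monster model of $\tT$, and $M$, $N$ be models of $\tT$. The letters $x,y,t$ denote finite tuples in the sorts of $\LL$. We write $\cR(A)$ for the part of $A$ lying in those sorts, and $\LL(M)$ for $\LL(\cR(M))$. Definable sets may have parameters.

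The fibres of $P\subseteq M^x\times M^t$ are written $P_t$. A set $Z$ \emph{separates $X$ from $Y$} if $X\subseteq Z$ and $Y\cap Z=\emptyset$. A family of sets is \emph{directed} if it is non-empty and any two of its members are contained in a third.

Given an $\LL$-formula $\phi(x;y)$, a set $Z\subseteq M^x$ is \emph{externally $\phi$-definable} if it agrees, on each finite subset of $M^x$, with some $\phi(M;c)$, $c\in M^y$. Equivalently, $Z=\phi(M;c)$ for some $c$ in an elementary extension. External definability always refers to $\LL$. Two sets are \emph{externally separable} if an externally definable set separates them. We refer to \cite{Sim} for the basic facts on NIP and VC-dimension.

\section{Definable separation}

\begin{definition}[Doubly definable]
A subset of $M^x$ is \emph{doubly definable} if it is both $\tL(M)$-definable and externally definable.
\end{definition}

\begin{fact}[\cite{She}, see also \cite{CS}]\label{fact:shelah}
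A projection of an externally definable set is externally definable.
\end{fact}

\begin{remark}\label{rem:basic}
We will use the following observations freely.
\begin{enumerate}
\item By Fact~\ref{fact:shelah}, the externally definable sets are closed under Boolean operations, products, fibres and projections. Hence so are the doubly definable sets.
\item The fibres of an externally definable relation form a family of finite VC-dimension and finite dual VC-dimension. A directed union of such fibres is externally definable, since on any finite set it agrees with a single fibre.
\item Being externally $\phi$-definable is expressed by a set of sentences about $(M,Z)$. So a doubly definable set remains doubly definable when interpreted in an elementary extension. We keep the same name for it there.
\end{enumerate}
\end{remark}

Let us say that $X$ and $Y$ are \emph{$(\phi,q)$-separable} if any subset of $X$ of size at most $q$ is separated from any subset of $Y$ of size at most $q$ by an instance of $\phi$.

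\begin{fact}[{\cite[Proposition 1.3 and its proof]{RS}}]\label{fact:RS}
For every $\LL$-formula $\phi$ there is $q$ such that, in any model of $T$, any two $(\phi,q)$-separable sets are externally separable.
\end{fact}

Let $\mathcal{C}$ be the family of externally $\phi$-definable subsets of $M^x$. A set $Z\in\mathcal{C}$ is \emph{$k$-compressible} if for every finite $A\subseteq M^x$ there is $A'\subseteq M^x$ of size at most $k$ such that every member of $\mathcal{C}$ agreeing with $Z$ on $A'$ agrees with $Z$ on $A$.

\begin{fact}[{\cite[Theorem 5.17]{BKS}}]\label{fact:BKS}
For every $Z\in\mathcal{C}$ there are $n$, $k$ and $k$-compressible $Z_1,\dots,Z_n\in\mathcal{C}$ such that $Z$ is the set of points lying in more than half of the $Z_i$.
\end{fact}

We need it in the following form.

\begin{lemma}\label{lem:directed}
If $Z\subseteq M^x$ is externally definable, there is an $\LL$-formula $\alpha(x;z)$ such that $Z$ is the union of a directed family of sets of the form $\alpha(M;e)$, with $e\in M^z$.
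\end{lemma}

\begin{proof}
Suppose first that $Z$ is $k$-compressible. For $|A|\leq k$, let $Z[A]$ be the intersection of the sets $\phi(M;c)$, $c\in M^y$, that agree with $Z$ on $A$. If $b\notin Z$, one of these agrees with $Z$ on $A\cup\{b\}$, so $Z[A]\subseteq Z$. Given $A_1$, $A_2$ and a finite $B\subseteq Z$, apply compressibility to $A_1\cup A_2\cup B$. The resulting $A'$ satisfies $Z[A']\supseteq Z[A_1]\cup Z[A_2]\cup B$. So the $Z[A]$ form a directed family with union $Z$. They are instances of finitely many $\LL$-formulas, one of which accounts for a cofinal subfamily.

The general case follows from Fact~\ref{fact:BKS}, because taking the majority of $n$ sets is monotone and commutes with directed unions.
\end{proof}

The next lemma is a combinatorial form of a phenomenon known in Banach space theory as strong regularity, which goes back to Bourgain (see \cite{GGMS}). Let $\mathcal{S}$ be a non-empty family of subsets of a set $\Omega$. A \emph{basic subfamily} is a non-empty family of the form $\{S\in\mathcal{S}\mid S\cap A=B\}$ with $A$ finite. A point of $\Omega$ \emph{splits} a subfamily if it belongs to some of its members but not to all.

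\begin{lemma}\label{lem:split}
If $\mathcal{S}$ has finite VC-dimension $d$ and $\varepsilon>0$, there are $n\geq1$ and basic subfamilies $O_1,\dots,O_n$, not necessarily distinct, such that every point of $\Omega$ splits at most $\varepsilon n$ of them.
\end{lemma}

\begin{proof}
Suppose not. We construct lists of $2^s$ basic subfamilies, starting with the list $(\mathcal{S})$. At stage $s$, choose a point $v_{s+1}$ which splits more than $\varepsilon2^s$ terms. Replace each split term by its two parts, and each other term by two copies of itself.

Every term at stage $s$ has the form $\{S\mid S\cap\{v_1,\dots,v_s\}=B\}$. Hence distinct terms are disjoint, and by the Sauer--Shelah lemma there are at most $(s+1)^d$ of them. Consider the entropy, in bits, of the term found at a uniformly random position. At each step it increases by the proportion of split terms. Thus $\varepsilon s\leq d\log_2(s+1)$ for all $s$, which is absurd.
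\end{proof}

We now come to the main step. Suppose that $X$ and $Y$ cannot be separated by a doubly definable set, and that $Z$ separates them. Then in any finite cover by doubly definable sets, some member meets both $Z$ and its complement. We show that such a member can be selected in a doubly definable way.

\begin{proposition}\label{prop:key}
Let $X,Y\subseteq N^x$ be $\tL(N)$-definable sets which are not separated by a doubly definable set in any elementary extension of $N$. Let $Z$ be an externally definable set separating $X$ from $Y$, and let $P\subseteq N^x\times N^t$ be doubly definable. Then there are $(N',Z')\succcurlyeq(N,Z)$ and a doubly definable $W\subseteq (N')^t$ such that, in $N'$:
\begin{enumerate}
\item if $t\in W$, then $P_t$ meets both $Z'$ and its complement;
\item if $P_{t_1},\dots,P_{t_s}$ cover $(N')^x$, then some $t_i$ belongs to $W$.
\end{enumerate}
\end{proposition}

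\begin{proof}
The sets $\{t\mid P_t\subseteq Z\}$ and $\{t\mid P_t\cap Z=\emptyset\}$ are externally definable. By Lemma~\ref{lem:directed}, they are the unions of directed families $(\alpha^+(N;e^+))_{e^+\in H^+}$ and $(\alpha^-(N;e^-))_{e^-\in H^-}$. Let $H=H^+\times H^-$. For any tuple $e=(e^+,e^-)$, put
\[\Theta^{\pm}_e=\bigcup\{P_t\mid N\models\alpha^{\pm}(t;e^{\pm})\}\qquad\text{and}\qquad\Theta_e=\Theta^+_e\cup\Theta^-_e.\]
The relations $\Theta^+$, $\Theta^-$ and $\Theta$ are doubly definable, and the structure $(N,Z,H)$ has the following first order properties:
\begin{itemize}
\item[(a)] the family $(\Theta_e)_{e\in H}$ is directed;
\item[(b)] for $e\in H$, we have $\Theta^+_e\cap Y=\emptyset$ and $\Theta^-_e\cap X=\emptyset$;
\item[(c)] if $P_t$ is contained in $Z$ or disjoint from $Z$, then $P_t\subseteq\Theta_e$ for some $e\in H$.
\end{itemize}

Call \emph{configuration} a structure $(N',Z_1,H_1,\dots,Z_m,H_m)$, with $m\geq1$, in which each $(N',Z_a,H_a)$ is an elementary extension of $(N,Z,H)$. Its \emph{ideal} $J$ consists of all subsets of the sets $\Theta_{e_1}\cup\dots\cup\Theta_{e_m}$ with $e_a\in H_a$. This is an ideal by (a). It is proper: if such a union were all of $(N')^x$, then by (b) the doubly definable set $\bigcup_a\Theta^+_{e_a}$ would separate $X$ from $Y$.

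A \emph{slice} is a set of the form $\Theta_{e'}\setminus\Theta_e$, for arbitrary tuples $e$ and $e'$. A \emph{$(k,\ell)$-grid} consists of $k$ rows, each made of $\ell$ pairwise disjoint slices. Its \emph{cells} are the $\ell^k$ intersections of one slice from each row; for $k=0$ the only cell is $(N')^x$. The grid is \emph{$J$-large} if no cell is in $J$. The \emph{rank} of the configuration is the greatest $k$ such that there are $J$-large $(k,\ell)$-grids for all $\ell$. It exists because $J$ is proper and the family of slices has finite dual VC-dimension. It does not change in elementary extensions of the configuration. (This is a local version of burden; compare the use of maximal patterns in \cite{SimLin}.)

Fix a configuration $(N',Z_1,H_1,\dots,Z_m,H_m)$ of least possible rank $k$, with ideal $J$. Choose $\ell_0$ such that there is no $J$-large $(k+1,\ell_0)$-grid. We may assume that the configuration is $\kappa$-saturated and that its reduct to $\tL$ is strongly $\kappa$-homogeneous, where $\kappa>|N|+|\tL|+\aleph_0$. Let $G=\Aut_{\tL}(N'/N)$.

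Given $\sigma_1,\dots,\sigma_n\in G$, we write $J_i=\sigma_iJ$ and $J_{\cap}=\bigcap_iJ_i$, and we let $J_*$ be the ideal generated by all the $J_i$. Then $J_*$ is the ideal of the configuration formed by all the $\sigma_iZ_a$ and $\sigma_iH_a$. By minimality of $k$, there are $J_*$-large $(k,\ell)$-grids for all $\ell$. On the other hand, there is no $J_i$-large $(k+1,\ell_0)$-grid for any $i$.

\begin{claim}\label{cl:principal}
For all $\sigma_1,\dots,\sigma_n\in G$, there are an intersection $C\notin J_*$ of $k$ slices and sets $E_i\in J_i$, each a union of $m$ fibres of $\Theta$, such that for all $S\subseteq C$ and all $i$,
\[S\in J_i\iff S\setminus E_i\in J_{\cap}.\]
\end{claim}

\begin{proof}
Say that a set $C$ is \emph{bad for $(i,a,j)$} if for every $e\in\sigma_iH_a$ there is $e'\in\sigma_iH_a$ with $C\cap(\Theta_{e'}\setminus\Theta_e)\notin J_j$. Take a $J_*$-large $(k,\ell)$-grid and suppose that each of its cells is bad for some triple. If $\ell$ is large enough, the product Ramsey theorem gives a $(k,\ell_0)$-subgrid whose cells are all bad for the same triple $(i,a,j)$. There are finitely many cells, so by directedness we can choose $e_0,\dots,e_{\ell_0}\in\sigma_iH_a$ successively so that $\Theta_{e_s}\subseteq\Theta_{e_{s+1}}$ and $C\cap(\Theta_{e_{s+1}}\setminus\Theta_{e_s})\notin J_j$ for every cell $C$ of the subgrid. Adding the slices $\Theta_{e_{s+1}}\setminus\Theta_{e_s}$ as a new row produces a $J_j$-large $(k+1,\ell_0)$-grid, a contradiction.

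So some cell $C\notin J_*$ is bad for no triple. Using directedness to deal with all $j$ at once, we find $e_{i,a}\in\sigma_iH_a$ such that
\[C\cap(\Theta_{e'}\setminus\Theta_{e_{i,a}})\in J_{\cap}\quad\text{for all }e'\in\sigma_iH_a.\]
Let $E_i=\bigcup_a\Theta_{e_{i,a}}$. If $S\subseteq C$ is in $J_i$, then $S\setminus E_i$ is covered by $m$ of the displayed sets, so it is in $J_{\cap}$. The converse holds because $E_i\in J_i$ and $J_{\cap}\subseteq J_i$.
\end{proof}

The family of unions of $m$ fibres of $\Theta$ has finite dual VC-dimension. By the $\varepsilon$-net theorem \cite{HW}, there is therefore an integer $r$ with the following property. For any $n\geq1$ and any such unions $E_1,\dots,E_n$, there is a non-empty $I\subseteq\{1,\dots,n\}$ of size at most $r$ such that every point outside $\bigcup_{i\in I}E_i$ lies in at most $n/4$ of the $E_i$.

Let $(D_u)_u$ be the family of sets obtained by removing $mr$ fibres of $\Theta$ from an intersection of $k$ slices. It is given by a doubly definable relation with parameters in $N$. What matters is that it does not depend on $n$.

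\begin{claim}\label{cl:gap}
For all $\sigma_1,\dots,\sigma_n\in G$, there are $u$ and $i_0$ such that $D_u\notin J_{i_0}$ and, for every $S\subseteq D_u$:
\begin{itemize}
\item if $S\in J_{i_0}$, then $S\in J_i$ for all $i$;
\item if $S\notin J_{i_0}$, then $S\notin J_i$ for at least $3n/4$ values of $i$.
\end{itemize}
\end{claim}

\begin{proof}
Take $C$ and the $E_i$ from Claim~\ref{cl:principal}, and $I$ as above. Let $D_u=C\setminus\bigcup_{i\in I}E_i$ and pick $i_0\in I$. Since $C\notin J_*$ and all the $E_i$ are in $J_*$, we have $D_u\notin J_*$. Let $S\subseteq D_u$. As $S$ is disjoint from $E_{i_0}$, we have $S\in J_{i_0}$ if and only if $S\in J_{\cap}$. This gives the first point.

If $S\notin J_{\cap}$, partition $S$ according to membership in $E_1,\dots,E_n$. Some part $S'$ is not in $J_{\cap}$, and in particular is non-empty. By the choice of $I$, it is disjoint from $E_i$ for at least $3n/4$ values of $i$. For these $i$, Claim~\ref{cl:principal} gives $S'\notin J_i$, and hence $S\notin J_i$.
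\end{proof}

It remains to choose the $\sigma_i$. Let
\[\Sigma=\{(t,u)\mid P_t\cap D_u\in J\}.\]
This set is definable in the configuration. It is also a directed union of fibres of the doubly definable relation ``$P_t\cap D_u\subseteq\Theta_{e_1}\cup\dots\cup\Theta_{e_m}$''. The same is true of each $\sigma\Sigma=\{(t,u)\mid P_t\cap D_u\in\sigma J\}$, for $\sigma\in G$, with the same relation. Hence each $\sigma\Sigma$ is externally definable and the family $\mathcal{S}=\{\sigma\Sigma\mid\sigma\in G\}$ has finite VC-dimension.

Let $O_1,\dots,O_n$ be given by Lemma~\ref{lem:split} for $\mathcal{S}$ and $\varepsilon=1/4$. Let $F_i^+$ be the set of pairs $(t,u)$ belonging to some member of $O_i$, and $F_i^-$ the set of pairs missing from some member of $O_i$. Thus
\begin{equation}\label{eq:split}
\text{every pair lies in }F_i^+\cap F_i^-\text{ for at most }n/4\text{ values of }i.
\end{equation}

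The sets $F_i^{\pm}$ are type-definable in $\tL$ over fewer than $\kappa$ parameters. Indeed, let $O_i=\{S\in\mathcal{S}\mid S\cap\{v_1,\dots,v_s\}=B\}$. Let $\Xi$ be the set of tuples $(w,w_1,\dots,w_s)$ such that $w\in\Sigma$ and such that $w_j\in\Sigma$ exactly when $v_j\in B$. Then $v\in F_i^+$ if and only if some $G$-conjugate of $(v,v_1,\dots,v_s)$ lies in $\Xi$. By saturation and homogeneity, this holds if and only if $(v,v_1,\dots,v_s)$ satisfies all the $\tL(N)$-formulas that are true throughout $\Xi$. For $F_i^-$, replace $w\in\Sigma$ by $w\notin\Sigma$.

Now choose $\sigma_i\in G$ with $\sigma_i\Sigma\in O_i$, take $u$ and $i_0$ from Claim~\ref{cl:gap}, and define
\[W=\{t\mid P_t\cap D_u\notin J_{i_0}\}\qquad\text{and}\qquad Z'=\sigma_{i_0}Z_1.\]
The set $W$ is externally definable, as its complement is a fibre of $\sigma_{i_0}\Sigma$. If $t\notin W$, then $(t,u)\in F_i^+$ for all $i$. If $t\in W$, then $(t,u)\in F_i^-$ for at least $3n/4$ values of $i$. By \eqref{eq:split}, these two conclusions are incompatible, so both implications are equivalences. Thus $W$ and its complement are both type-definable in $\tL$, and by compactness $W$ is $\tL(N')$-definable.

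Finally, $(N',Z')\succcurlyeq(N,Z)$. If $P_t$ is contained in $Z'$ or disjoint from it, then $P_t\in J_{i_0}$ by (c), so $t\notin W$. This proves (i), and (ii) holds because $D_u\notin J_{i_0}$.
\end{proof}

\begin{theorem}\label{thm:sep}
Let $M\models\tT$ and let $X,Y\subseteq M^x$ be $\tL(M)$-definable and externally separable. Then some doubly definable subset of $M^x$ separates $X$ from $Y$.
\end{theorem}

\begin{proof}
It suffices to find such a set in an elementary extension $N$. Indeed, suppose that $\chi(N;a)$ separates $X$ from $Y$ and is externally $\psi$-definable, and let $q$ be given by Fact~\ref{fact:RS} for $\psi$. The statement ``$\chi(x;a)$ separates $X$ from $Y$ and is $(\psi,q)$-separable from its complement'' is an $\tL(M)$-formula in $a$. It has a solution in $M$, and any solution defines a set as required.

Assume, for a contradiction, that there is no such set in any elementary extension. Let $Z$ be an externally $\phi$-definable set separating $X$ from $Y$, and let $d$ exceed the VC-dimension of $\phi$. For $\eta\in\{0,1\}^d$ and $i\leq d$, say that $(b_1,\dots,b_i)$ \emph{follows $\eta$} if, for all $j\leq i$, we have $b_j\in Z$ exactly when $\eta_j=1$. By downward induction on $i$, replacing $(M,Z)$ by an elementary extension at each step, we construct doubly definable sets $R^i_\eta\subseteq(M^x)^i$ such that
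\begin{equation}\label{eq:cover}
\text{the sets }R^i_\eta\text{ cover }(M^x)^i\text{, and no element of }R^i_\eta\text{ follows }\eta.
\end{equation}

Let $R^d_\eta$ be defined by $\neg\exists y\,\bigwedge_{j\leq d}\phi(x_j;y)^{\eta_j}$, where the exponent $0$ denotes negation. These sets cover by the choice of $d$. No element of $R^d_\eta$ follows $\eta$, since $Z$ is externally $\phi$-definable.

Given the $R^i_\eta$ with $i>0$, apply Proposition~\ref{prop:key} to the relation with fibres
\[P_{\bar b,\eta}=\{c\mid(\bar b,c)\in R^i_\eta\},\qquad\bar b\in(M^x)^{i-1}.\]
Here $\eta$ is coded by a tuple, using a point of $X$ and a point of $Y$; both sets are non-empty by our assumption. Property \eqref{eq:cover} is first order, so it persists in the extension that the proposition provides. There, let $R^{i-1}_\eta=\{\bar b\mid(\bar b,\eta)\in W\}$. These sets cover, by (ii). If $\bar b\in R^{i-1}_\eta$ followed $\eta$, then by (i) it could be extended to an element of $R^i_\eta$ following $\eta$. So \eqref{eq:cover} holds for $i-1$.

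For $i=0$, \eqref{eq:cover} is contradictory, as the empty tuple follows every $\eta$.
\end{proof}

\section{Descent of types and measures}

In this section, types and measures are global, $M\prec\fU$ is small, and $\phi(x;y)$ is an $\LL$-formula. A \emph{$\phi$-measure} is a finitely additive probability measure on the Boolean algebra generated by the instances of $\phi$. It is \emph{invariant} over $A$ if, for each Boolean combination $\chi(x;y_1,\dots,y_n)$ of the $\phi(x;y_i)$, the measure of $\chi(x;\bar b)$ depends only on $\tp(\bar b/A)$. It is \emph{definable} over $A$ if this dependence is moreover continuous. Both notions can be taken in $\LL$ or in $\tL$.

The restriction map from $\tL$-types over $M$ to $\LL$-types over $M$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Therefore
\begin{equation}\label{eq:quot}
\tL(M)\text{-definable and }\LL(M)\text{-invariant}\implies\LL(M)\text{-definable}
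\end{equation}
for sets, $\phi$-types and $\phi$-measures alike.

Our first consequence of Theorem~\ref{thm:sep} holds in every enrichment. It says that an invariant $\phi$-type depends on $\tL$ only through the doubly definable sets.

\begin{corollary}\label{cor:uncond}
Let $p$ be an $\tL(M)$-invariant $\phi$-type containing $\phi(x;b)$ and $\neg\phi(x;b')$. Then some doubly definable set, defined over $M$, contains $b$ and not $b'$.
\end{corollary}

\begin{proof}
Let $\phi^{\mathrm{opp}}$ be $\phi$ with the roles of $x$ and $y$ exchanged, and let $q$ be given by Fact~\ref{fact:RS} for $\phi^{\mathrm{opp}}$. Since $p$ is consistent and invariant, the sets of realisations of $\tp_{\tL}(b/M)$ and of $\tp_{\tL}(b'/M)$ are $(\phi^{\mathrm{opp}},q)$-separable. By compactness, so are some $\tL(M)$-definable sets $X\ni b$ and $Y\ni b'$. Then $X(M)$ and $Y(M)$ are externally separable, and Theorem~\ref{thm:sep} applies.
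\end{proof}

The next two lemmas are known when $\tT$ is NIP (see \cite{HP} and \cite{CK} respectively). We check that it is enough for $T$ to be NIP.

\begin{lemma}\label{lem:support}
Let $\mu$ be an $\tL(M)$-invariant $\phi$-measure. Then every $\phi$-type in the support of $\mu$ is $\tL(M)$-invariant.
\end{lemma}

\begin{proof}
Let $(b_i)_{i<\omega}$ be $\tL(M)$-indiscernible. The sets $\phi(x;b_i)\triangle\phi(x;b_{i+1})$ all have the same measure. By NIP, a point lies in a bounded number of them, so this measure is $0$. Now if $b\equiv_{\tL(M)}b'$, a Morley sequence over $Mbb'$ of a coheir of their type continues both $b$ and $b'$ to $\tL(M)$-indiscernible sequences. Hence $\mu(\phi(x;b)\triangle\phi(x;b'))=0$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $K$ be a non-empty closed set of complete $\LL$-types in a variable $y$, which is stable under $\Aut_{\tL}(\fU/M)$. Then $K$ contains a type which is $\tL(M')$-invariant for some small $M'\succcurlyeq M$.
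\end{lemma}

\begin{proof}
For each finite set $\Delta$ of $\LL$-formulas and each rational $\varepsilon>0$, apply Lemma~\ref{lem:split} to the restrictions to $\Delta$ of the types in $K$, viewed as sets of instances. Choose $p_i\in K$ with restriction in $O_i$, and let $\mu_{\Delta,\varepsilon}$ be the average of $p_1,\dots,p_n$. Let $M'\succcurlyeq M$ be a small model containing the parameters of all the basic subfamilies used.

If $\sigma\in\Aut_{\tL}(\fU/M')$, the restriction of $\sigma p_i$ is again in $O_i$. So $\mu_{\Delta,\varepsilon}$ and $\sigma\mu_{\Delta,\varepsilon}$ differ by at most $\varepsilon$ on each instance of a formula in $\Delta$. A cluster point of the $\mu_{\Delta,\varepsilon}$, as $\Delta$ grows and $\varepsilon\to0$, is therefore an $\tL(M')$-invariant measure on $\LL$-formulas. Its support is contained in $K$, and by Lemma~\ref{lem:support} consists of $\tL(M')$-invariant types.
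\end{proof}

\begin{theorem}\label{thm:descent}
Let $T$ be NIP and let $\tT$ be any complete enrichment. The following are equivalent, where each statement is asserted for all $M\models\tT$ and all $\LL$-formulas $\phi$:
\begin{enumerate}
\item every doubly definable set in $M$ is $\LL(M)$-definable;
\item any two externally separable $\tL(M)$-definable sets are separated by an $\LL(M)$-definable set;
\item every $\tL(M)$-definable $\phi$-type is $\LL(M)$-definable;
\item every $\tL(M)$-invariant $\phi$-type is $\LL(M)$-invariant;
\item every $\tL(M)$-invariant complete $\LL$-type is $\LL(M)$-invariant;
\item every $\tL(M)$-definable $\phi$-measure is $\LL(M)$-definable;
\item every $\tL(M)$-invariant $\phi$-measure is $\LL(M)$-invariant.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:sep} gives (i) $\Rightarrow$ (ii). For the converse, separate a doubly definable set from its complement. The externally definable subsets of $\fU^y$ are the sets $\{b\mid\phi(x;b)\in p\}$, where $p$ is a $\phi$-type for some $\phi$. So (i) and (iii) are equivalent.

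Corollary~\ref{cor:uncond} gives (i) $\Rightarrow$ (iv), and (iv) $\Rightarrow$ (v) is clear. Assume (v), and let $Z\subseteq\fU^x$ be $\tL(M)$-definable and externally $\phi$-definable. Apply Lemma~\ref{lem:complete} to the set of $\LL$-types $p(y)$ such that $Z=\{a\mid\phi(a;y)\in p\}$. By (v), one of these types is $\LL(M')$-invariant for some $M'\succcurlyeq M$, and hence so is $Z$. By \eqref{eq:quot}, $Z$ is $\LL(M')$-definable. As $M\prec M'$, it is $\LL(M)$-definable. This proves (i).

Assume (iv), and let $\mu$ be an $\tL(M)$-invariant $\phi$-measure. By Lemma~\ref{lem:support}, all types in its support are $\LL(M)$-invariant. So $\mu(\phi(x;b)\triangle\phi(x;b'))=0$ whenever $b\equiv_{\LL(M)}b'$, and (vii) follows. Finally, (vii) $\Rightarrow$ (vi) by \eqref{eq:quot}, and (iii) is a special case of (vi).
\end{proof}

\begin{remark}\label{rem:RS}
By \cite[Proposition 1.4 and Remark 1.6]{RS}, a model with uniformly stably embedded reduct yields (ii), and the arguments of \cite{RS} go from (ii) to (iii) and (iv). Theorem~\ref{thm:descent} supplies the converses and shows that (i), which concerns single sets and not pairs, already suffices.

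If $\tT$ is itself NIP, then it is enough to assume (v) for reducts of $\tL(M)$-invariant complete $\tL$-types. To see this, apply Lemma~\ref{lem:complete} with $\tL$ in place of $\LL$ in the proof of (v) $\Rightarrow$ (i).
\end{remark}

One passes from models to other bases as in \cite[Proposition 1.9]{RS}.

\begin{corollary}\label{cor:base}
Assume the conditions of Theorem~\ref{thm:descent}. Let $A\subseteq\fU$ be small, and suppose that every non-empty $\tL(A)$-definable set in the sorts of $\LL$ is consistent with some $\LL(\cR(A))$-invariant complete $\LL$-type. Then every $\tL(A)$-invariant $\phi$-type or $\phi$-measure is $\LL(\cR(A))$-invariant.
\end{corollary}

\begin{proof}
Let $\bar b\equiv_{\LL(\cR(A))}\bar b'$. Realising an invariant type over $\cR(A)\bar b\bar b'$, we find in each non-empty $\tL(A)$-definable set in the sorts of $\LL$ a tuple $c$ with $\bar bc\equiv_{\LL}\bar b'c$. By compactness, any small model containing $A$ has a conjugate $M$ over $A$ such that $\bar b\equiv_{\LL(M)}\bar b'$. Now apply (iv) or (vii) over $M$.
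\end{proof}

\section{Ordered structures and valued fields}

We first make the criterion explicit for o-minimal theories. The result is a first order counterpart of the Marker--Steinhorn theorem \cite{MS} for Dedekind complete orders. See \cite{vdD} for cell decomposition and dimension.

\begin{proposition}\label{prop:omin}
Let $T$ be an o-minimal expansion of the theory of dense linear orders without endpoints. The conditions of Theorem~\ref{thm:descent} hold if and only if $\tT$ is definably complete, that is, every $\tL$-definable subset of the ordered sort has a supremum, possibly $\pm\infty$.
\end{proposition}

\begin{proof}
The downward closure of an $\tL$-definable set is doubly definable, so (i) implies definable completeness. Conversely, assume definable completeness and let $Z\subseteq M^n$ be $\tL(M)$-definable and externally $\phi$-definable. We show by induction on $n$ that $Z$ is $\LL(M)$-definable.

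Call a set \emph{thin} if it is contained in an $\LL(M)$-definable set with empty interior. We claim that the topological boundary $B$ of $Z$ is thin. Otherwise, by the fibre dimension formula, no Cartesian power of $B$ is thin. Consider the $\LL$-definable sets $R^d_\eta$ from the proof of Theorem~\ref{thm:sep}. They cover $(M^n)^d$ and the union of their boundaries is thin, so some $(b_1,\dots,b_d)\in B^d$ is interior to some $R^d_\eta$. Moving each $b_j$ slightly into or out of $Z$, we obtain an element of $R^d_\eta$ which follows $\eta$. This contradicts \eqref{eq:cover}.

Hence there is an $\LL(M)$-definable cell decomposition of $M^n$ whose open cells avoid $B$. If $C$ is an open cell, then $Z\cap C$ is open and closed in $C$. By definable completeness, intervals have no non-trivial $\tL$-definable clopen subsets. The same follows for open cells by induction on the dimension, since a definable clopen subset is a union of fibres and projects to a clopen subset of the base. So $Z\cap C$ is $\emptyset$ or $C$. Any other cell $C$ is in $\LL(M)$-definable bijection with a subset of $M^k$ for some $k<n$, so $Z\cap C$ is $\LL(M)$-definable by induction.
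\end{proof}

Thus Theorem~\ref{thm:descent} applies to every definably complete expansion of a real closed field. By contrast, the hypothesis of \cite{RS} requires a model whose underlying field is $\Rr$.

Next, let $\VDF$ be Scanlon's model completion of valued fields with a contractive derivation $\partial$ \cite{Sca}. For a global Keisler measure $\mu(x)$ in $\VDF$, let $\nabla\mu$ be its image under $x\mapsto(\partial^ix)_{i<\omega}$, restricted to formulas in the language of valued fields. For types, the following is in \cite{RS}.

\begin{corollary}
A global Keisler measure $\mu$ is invariant (respectively definable) over $M\models\VDF$ if and only if $\nabla\mu$ is invariant (respectively definable) over $M$ in $\ACVF$.
\end{corollary}

\begin{proof}
By \cite[Lemma 2.1]{RS}, $\VDF$ has a model whose underlying valued field is uniformly stably embedded in its elementary extensions. So Theorem~\ref{thm:descent} applies, and gives the direct implication. The converse follows from quantifier elimination in $\VDF$: every formula is equivalent to a valued field formula in the derivatives of its variables.
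\end{proof}

Finally, we show that the hypothesis on $A$ in Corollary~\ref{cor:base} and in \cite[Proposition 1.9]{RS} cannot be replaced by elimination of imaginaries together with algebraic closedness of $A$.

\begin{proposition}\label{prop:example}
There are NIP theories $T\subseteq\tT$, both eliminating imaginaries, with the following properties. Some model of $\tT$ has a reduct to $\LL$ which is uniformly stably embedded in all its elementary extensions, but for $A=\acl_{\tL}(\emptyset)$ there is an $\tL(A)$-invariant $\phi$-type which is not $\LL(\cR(A))$-invariant.
\end{proposition}

\begin{proof}
Let $V$ be the cylinder $\Rr^2/\Zz(1,1)$, and write $[x,y]$ for the class of $(x,y)$. Let $M$ be the structure with sorts $V$ and $\Rr/\Zz$, equipped with the cyclic order on $\Rr/\Zz$, the projection $[x,y]\mapsto x+\Zz$, the map $[x,y]\mapsto[x,y+1]$, and the relation
\[\phi([x,y];[x',y'])\iff\lfloor y-y'\rfloor\geq\lfloor x-x'\rfloor.\]
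Let $\Gamma$ be the group of increasing homeomorphisms of $\Rr$ commuting with $x\mapsto x+1$. Each $(f,g)\in\Gamma^2$ induces an automorphism $[x,y]\mapsto[f(x),g(y)]$ of $M$.

On the fibre over $0$, the relation $\phi$ is the order $\geq$ of $\Rr$. For $0\leq x<1$, the point $[0,y]$ is the greatest $w$ in this fibre satisfying $\phi([x,y];w)$. It follows that, once $0$ is named, $M$ is bi-interpretable with the disjoint union of $([0,1),<,0)$ and $(\Rr,<,y\mapsto y\pm1)$. These two structures are o-minimal, eliminate quantifiers and are Dedekind complete. So $M$ is NIP and uniformly stably embedded in its elementary extensions, and the same holds for $M^{\eq}$.

Let $T=\mathrm{Th}(M^{\eq})$ and $\tT=\mathrm{Th}((M,X)^{\eq})$, where $X=\{[x,x]\mid x\in\Rr\}$. The structure $(M,X)$ is interpretable in $(\Rr,<,+,1)$, so $\tT$ is NIP. Put $\hgt[x,y]=y-x$. For $n\in\Zz$, the conditions $\hgt(w)\leq n$ and $\hgt(w)=n$ are $\tL$-definable without parameters. If $\hgt(v)=n$, then $\phi(v;w)$ holds when $\hgt(w)\leq n$ and fails when $\hgt(w)>n+1$. Hence there is a global $\phi$-type $p(v)$ such that
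\[\phi(v;w)\in p\iff\hgt(w)\leq n\text{ for some }n<\omega.\]
It is $\tL(\emptyset)$-invariant.

Let $a$ be a finite tuple from $\cR(A)\subseteq M^{\eq}$. The translations $[x,y]\mapsto[x+s,y+s]$ form a divisible group of automorphisms of $(M,X)$. As $a$ has a finite orbit, they all fix $a$. Moreover, $a$ is $\LL$-definable over finitely many points of $V$. Choose a short open interval $I$ such that $I+\Zz$ avoids their first coordinates. The group $\Gamma_a=\{f\in\Gamma\mid(f,\mathrm{id})\text{ fixes }a\}$ contains every $f$ supported in $I+\Zz$. Conjugating by the translations, we see that it contains every $f$ supported in a translate of $I+\Zz$. Its orbits on $\Rr$ are therefore open, so it is transitive.

Given $n$, choose $f\in\Gamma_a$ with $f(0)=-n$. Then $(f,\mathrm{id})$ fixes $a$ and sends $[0,0]$ to $[-n,0]$, which has height $n$. By compactness, some $w\equiv_{\LL(\cR(A))}[0,0]$ in $\fU$ satisfies $\hgt(w)>n$ for all $n$. The type $p$ contains $\phi(v;[0,0])$ and $\neg\phi(v;w)$, so it is not $\LL(\cR(A))$-invariant.
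\end{proof}

\begin{remark}
The same example shows that Theorem~\ref{thm:sep} needs parameters from a model. The $\tL(\emptyset)$-definable sets $\hgt(w)=0$ and $\hgt(w)=2$ are separated by $\phi([0,0];w)$. A doubly definable separating set defined over $A$ would be $\LL$-definable, with code in $\cR(A)$, and the automorphisms constructed above rule this out.

Two questions about complete types are not settled here. We do not know whether the hypothesis on $A$ in Corollary~\ref{cor:base} is needed for complete $\LL$-types, nor whether condition (iii) of Theorem~\ref{thm:descent} can be restricted to complete $\LL$-types, as condition (iv) can.
\end{remark}

\end{document}
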